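# The Laurent $q$-Lommel polynomials and two inverses of a tridiagonal matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink and Van Assche determined the strong moment functional for the Laurent $q$-Lommel polynomials. A short proof of their orthogonality relations is presented. The tridiagonal matrix of the recurrence relation has two formal inverses, one in powers of $x^{-1}$ and one in powers of $x$. The two Gram matrices are, up to sign, the first terms of these geometric series. The form of the functional on a single circle is also derived, with a direct proof of the facts on zeros that it requires.

## 1. Introduction and motivation

The Lommel polynomials arise when the recurrence relation for the Bessel function is iterated, cf. Watson [12, §9.6]. Dickinson [2] obtained their orthogonality by integrating against a quotient of two Bessel functions. Starting instead from the Hahn-Exton $q$-Bessel function $J_\nu(x;q)$, Koelink and Swarttouw [8, §4] arrived at the recurrence relation
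$$
y_{n+1}+y_{n-1}=\bigl((1-q^{\nu+n})x+x^{-1}\bigr)y_n,\qquad n\ge 0. \tag{1.1}
$$
Its solution with $y_{-1}=0$, $y_0=1$ is the sequence of Laurent $q$-Lommel polynomials $h_n=h_{n,\nu}(x;q)$.

The Favard type theorems of Hendriksen and van Rossum [4] and of Ismail and Masson [5] guarantee that the $h_n$ are orthogonal for some strong moment functional, that is, some linear functional on the Laurent polynomials. The main theorem of Koelink and Van Assche [9, thm. 3.4] identifies this functional, in terms of $J_\nu(x;q)$ and a companion $j_\nu(x;q)$, and gives the norms. Kim and Stanton [7] have since treated the moments by continued fractions, referring to [9] for the orthogonality relations.

The proof in [9] follows Dickinson. The functions $J_{\nu+n}$ and $j_{\nu+n}$ are written in terms of $h_n$ and the associated Laurent polynomials. The order and leading coefficient of $J_{\nu+n}/J_{\nu-1}$ and $j_{\nu+n}/j_{\nu-1}$ are determined for each $n$. Then $h_n$ is tested against powers of $x$, and the norms are computed from its extreme coefficients. A second derivation in [9, §7] works on the unit circle and involves residues at the zeros of both functions.

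In §2 we prove the theorem without these steps. About the two sequences of quotients we need to know only that they solve (1.1) and are analytic at $\infty$ and at $0$ respectively. This makes them the first columns of two inverses of the matrix of (1.1). The difference of the inverses satisfies (1.1) in both indices, and this one observation gives both orthogonality relations together with their norms.

Obtaining orthogonality from a resolvent is an old idea, and our argument is a formal counterpart of Stone's formula. The closest work known to us is that of Beckermann, Derevyagin and Zhedanov [1, §2.3] on tridiagonal pencils. They use bounded operators on $\ell^2$ and an expression for the resolvent in terms of functions of the second kind. We need neither, since we subtract two formal expansions, as one does in defining the formal delta function $\sum_{k\in\mathbb Z}x^k$.

In §3, on which §2 does not depend, we derive the second form of the functional, [9, thm. 6.3]. In [9] this rests on the asymptotics and spectral theory of an auxiliary family of orthogonal polynomials, which we replace by a positivity argument. The results of [9, §§4, 5] on ordinary orthogonal polynomials and the estimates of [9, §7] are not considered here.

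We close the introduction by fixing the notation, which is that of Gasper and Rahman [3]. Throughout, $0<q<1$ and $\nu>0$, and $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ for $0\le k\le\infty$. We put
$$
F(a,b)=(b;q)_\infty\,{}_1\varphi_1(0;b;q,a)
=\sum_{k\ge0}\frac{q^{\binom k2}(-a)^k}{(q;q)_k}(bq^k;q)_\infty
=\sum_{k,l\ge0}\frac{q^{\binom{k+l}2}(-a)^k(-b)^l}{(q;q)_k(q;q)_l}. \tag{1.2}
$$
The last step uses Euler's formula $(z;q)_\infty=\sum_{l\ge0}q^{\binom l2}(-z)^l/(q;q)_l$, cf. [3, (1.3.16)], which is the only result on $q$-series that we quote. Thus $F$ is entire and symmetric, as observed by Koornwinder and Swarttouw [10, (2.3)]. The functions of [9, (3.3), (3.5)] are
$$
J_\mu(x;q)=\frac{x^\mu}{(q;q)_\infty}F(q^{\mu+1},qx^2),\qquad
j_\mu(x;q)=x^\mu F(q^{\mu+1}x^2,qx^2). \tag{1.3}
$$
The non-integer powers cancel in all integrands below. By $[x^k]$ we denote the coefficient of $x^k$.

## 2. Formal inverses and orthogonality relations

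This section contains the whole proof of the main theorem. The special functions enter only through the following lemma. The recurrence relations in it are known, cf. [8, §2], [9, prop. 3.1]. Like Štampach and Šťovíček [11], we describe both solutions by one ${}_1\varphi_1$-series.

**Lemma 2.1.** *The two sequences*
$$
u_n(x)=\frac{J_{\nu+n}(x^{-1};q)}{J_{\nu-1}(x^{-1};q)},\qquad
v_n(x)=\frac{j_{\nu+n}(x;q)}{j_{\nu-1}(x;q)},\qquad n\ge-1,
$$
*solve (1.1), with $u_{-1}=v_{-1}=1$. Each $u_n$ is analytic at $\infty$ and each $v_n$ is analytic at $0$.*

*Proof.* By (1.3) we have $u_n=U_n/U_{-1}$ and $v_n=V_n/V_{-1}$, where
$$
U_n(x)=x^{-n-1}F(q^{\nu+n+1},qx^{-2}),\qquad V_n(x)=x^{n+1}F(q^{\nu+n+1}x^2,qx^2). \tag{2.1}
$$
The analyticity follows from $U_{-1}(\infty)=(q^\nu;q)_\infty\neq0$ and $V_{-1}(0)=1$.

By the single sum in (1.2), the Taylor coefficients $c_k$ of $\phi(t)=F(t,qw)$ satisfy $(1-q^k)(1-wq^k)c_k=-q^{k-1}c_{k-1}$ for $k\ge1$. This says that
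$$
\phi(t)+w\,\phi(q^2t)=(1+w-t)\,\phi(qt).
$$
Taking $(t,w)=(q^{\nu+n},x^{-2})$ and multiplying by $x^{-n}$ gives (1.1) for $U_n$. Taking $(t,w)=(q^{\nu+n}x^2,x^2)$ and multiplying by $x^{n}$ gives (1.1) for $V_n$. $\square$

The strong moment functional of [9, (3.15)] is
$$
\mathcal L(p)=\frac1{2\pi i}\oint_{|z|=1/R}p(z)\frac{J_\nu(z^{-1};q)}{J_{\nu-1}(z^{-1};q)}\,dz
-\frac1{2\pi i}\oint_{|z|=r}p(z)\frac{j_\nu(z;q)}{j_{\nu-1}(z;q)}\,dz. \tag{2.2}
$$
The circles are positively oriented, and $R,r>0$ are such that $J_{\nu-1}(x;q)$ has no zeros in $0<|x|\le R$ and $j_{\nu-1}(x;q)$ has none in $0<|x|\le r$.

For the rest of this section we identify $u_n$ with its power series in $x^{-1}$ and $v_n$ with its power series in $x$. Termwise integration turns (2.2) into
$$
\mathcal L(p)=[x^{-1}]\;p\,(u_0-v_0). \tag{2.3}
$$
Here $u_0-v_0$ is a two-sided formal series. Such series form a module over the Laurent polynomials, and we never multiply two of them together.

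**Theorem 2.2** (Koelink and Van Assche [9, thm. 3.4]). *For $\nu>0$ and all $m,n\ge0$,*
$$
\mathcal L(h_mh_n)=\frac{\delta_{m,n}}{1-q^{\nu+n}},\qquad
\mathcal L(x^{-1}h_m\,x^{-1}h_n)=-\delta_{m,n}.
$$

*Proof.* Rows and columns are indexed by $0,1,2,\dots$. Let $A=\operatorname{diag}(1-q^{\nu+n})$, let $S$ have entries $1$ next to the diagonal and $0$ elsewhere, and put
$$
T=xA-S+x^{-1}I .
$$
For a column $y=(y_0,y_1,\dots)^t$, the recurrence (1.1) reads $Ty=y_{-1}e_0$, where $e_0=(1,0,0,\dots)^t$. In particular, for a column of two-sided formal series, induction on $n$ shows that
$$
Ty=0\quad\Longrightarrow\quad y_n=h_ny_0 . \tag{2.4}
$$

Both $A$ and $I$ are invertible, so the geometric series supplies two inverses of $T$, each of them a left and a right inverse:
$$
\begin{aligned}
G^+&=x^{-1}\sum_{k\ge0}\bigl(x^{-1}A^{-1}S-x^{-2}A^{-1}\bigr)^kA^{-1}=x^{-1}A^{-1}+\text{lower powers of }x,\\
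G^-&=x\sum_{k\ge0}\bigl(xS-x^2A\bigr)^k=xI+\text{higher powers of }x .
\end{aligned} \tag{2.5}
$$
There is no question of convergence, because the coefficient of each power of $x$ is a finite sum of band matrices. For the same reason $G^+$ acts associatively on columns of power series in $x^{-1}$, and $G^-$ on columns of power series in $x$.

By lemma 2.1, $u=(u_n)_{n\ge0}$ and $v=(v_n)_{n\ge0}$ are such columns, and $Tu=Tv=e_0$. Hence $u=G^+e_0$ and $v=G^-e_0$, so the matrix $\Delta=G^+-G^-$ has corner entry $\Delta_{0,0}=u_0-v_0$.

Now $T\Delta=\Delta T=I-I=0$. Since $T$ is symmetric, (2.4) applies to the columns and to the rows of $\Delta$, and gives
$$
\Delta_{m,n}=h_m\Delta_{0,n}=h_mh_n\,(u_0-v_0). \tag{2.6}
$$
By (2.3) it follows that
$$
\mathcal L(x^kh_mh_n)=[x^{-k-1}]\,(G^+-G^-)_{m,n},\qquad k\in\mathbb Z. \tag{2.7}
$$
By (2.5) the right hand side is $(A^{-1})_{m,n}$ for $k=0$ and $-\delta_{m,n}$ for $k=-2$. $\square$

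*Remark.* (i) The case $k=-1$ of (2.7) gives $\mathcal L(x^{-1}h_mh_n)=0$ for all $m,n$. So the two families in the theorem are also orthogonal to each other.

(ii) Multiplying out (2.5) turns (2.7) into a sum over weighted lattice paths. For $m=n=0$ this should be compared with Kamioka's description of positive and negative moments by Schröder paths [6, §3].

(iii) The case $n=0$ of (2.6), read as an identity between meromorphic functions, occurs in [9, §7]. There it is integrated over one circle, so the poles have to be accounted for. For formal series the poles play no role.

## 3. Zeros and orthogonality on a single circle

We now move the two contours in (2.2) to a common circle, and for this we have to locate the poles. The next lemma is due to Koelink and Swarttouw [8, §3] for $J_{\nu-1}$, and to Koelink and Van Assche [9, §5] for $j_{\nu-1}$. Our proof is a version of Lommel's classical argument, which is used in [8] for the first function and turns out to work for the second as well.

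**Lemma 3.1.** *The zeros of the even entire functions $x^{1-\nu}J_{\nu-1}(x;q)$ and $x^{1-\nu}j_{\nu-1}(x;q)$ are real, non-zero and simple. At each of them the corresponding quotient $J_\nu(x;q)/J_{\nu-1}(x;q)$ or $j_\nu(x;q)/j_{\nu-1}(x;q)$ has a negative residue.*

*Proof.* Comparing coefficients in the double sum (1.2) gives
$$
F(a,b)=F(qa,b)-aF(qa,qb)=F(a,qb)-bF(qa,qb). \tag{3.1}
$$
Put $c=q^\nu\in(0,1)$. Each of the two quotients equals $xg(x^2)/f(x^2)$, where
$$
\begin{aligned}
f(w)&=F(c,qw), & g(w)&=F(qc,qw) &&\text{in the first case},\\
f(w)&=F(cw,qw), & g(w)&=F(qcw,qw) &&\text{in the second case}.
\end{aligned}
$$
These are real entire functions. Therefore
$$
K(w)=\frac{g(w)f(\bar w)-f(w)g(\bar w)}{w-\bar w}=\frac{\operatorname{Im}\bigl(g(w)\overline{f(w)}\bigr)}{\operatorname{Im}w}
$$
extends to a continuous real function on $\mathbb C$, equal to $g'f-f'g$ on $\mathbb R$.

Write $f_1=f(qw)$ and $g_1=g(qw)$. In the first case (3.1) gives $g=f+cg_1$ and $f=f_1-qwg_1$. So $g\bar f=|f|^2+cg_1\bar f_1-cq\bar w|g_1|^2$, and
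$$
K(w)=cq\,|g_1|^2+cq\,K(qw).
$$
In the second case (3.1) gives $f=g-cwf_1$ and $g=f_1-qwg_1$. So $g\bar f=|g|^2-c\bar w|f_1|^2+cq|w|^2g_1\bar f_1$, and
$$
K(w)=c\,|f_1|^2+cq^2|w|^2K(qw).
$$
In both cases $f(0)g(0)\ne0$, so setting $w=0$ shows that $K(0)>0$. Hence $K>0$ near the origin. For $w\neq0$ the inequality $K(qw)>0$ implies $K(w)>0$, and so $K>0$ on all of $\mathbb C$.

A non-real zero of $f$ would be a zero of $K$, so every zero $w$ of $f$ is real. At such a point $-f'(w)g(w)=K(w)>0$, so the zero is simple. It is also positive, because for $w\le0$ all terms of the single sum (1.2) for $F(qw,c)$ and for $F(qw,cw)$ are non-negative and the first is positive. Finally, the residue of $xg(x^2)/f(x^2)$ at $\pm\sqrt w$ is $g(w)/(2f'(w))<0$. $\square$

With the lemma available, the remaining steps are those of [9, §6].

**Theorem 3.2** (Koelink and Van Assche [9, thm. 6.3]). *Let $s>0$ satisfy $J_{\nu-1}(1/s;q)\,j_{\nu-1}(s;q)\neq0$. For every Laurent polynomial $p$,*
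$$
\begin{aligned}
\mathcal L(p)={}&\frac1{2\pi i\,(q;q)_\infty}\oint_{|z|=s}p(z)\,
\frac{(qz^{-2};q)_\infty(z^2;q)_\infty}{J_{\nu-1}(1/z;q)\,j_{\nu-1}(z;q)}\,\frac{dz}z\\
&+\sum_{\alpha}\bigl(p(1/\alpha)+p(-1/\alpha)\bigr)\frac{-J_\nu(\alpha;q)}{\alpha^2J'_{\nu-1}(\alpha;q)}
+\sum_{\beta}\bigl(p(\beta)+p(-\beta)\bigr)\frac{j_\nu(\beta;q)}{j'_{\nu-1}(\beta;q)},
\end{aligned}
$$
*where $\alpha$ runs over the zeros of $J_{\nu-1}(x;q)$ in $(0,1/s)$ and $\beta$ over the zeros of $j_{\nu-1}(x;q)$ in $(0,s)$. Both sums are finite. The first has positive weights and the second has negative weights.*

*Remark.* In the arXiv version of [9] the range of the first sum is printed as $\alpha<s$. The poles crossed are those with $1/\alpha>s$, so it should read $\alpha<1/s$.

*Proof.* Move both contours in (2.2) to $|z|=s$. By lemma 3.1 there are no poles on this circle. The first contour crosses the finitely many simple poles $\pm1/\alpha$ of $u_0$, and the second crosses the finitely many simple poles $\pm\beta$ of $v_0$. Since $u_0$ and $v_0$ are odd, their residues at opposite points agree. This produces the two sums, and lemma 3.1 gives the signs of the weights.

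On the circle, $p$ is multiplied by
$$
u_0-v_0=\frac{U_0V_{-1}-U_{-1}V_0}{U_{-1}V_{-1}} .
$$
The denominator is $(q;q)_\infty J_{\nu-1}(1/z;q)\,j_{\nu-1}(z;q)$. By (1.1) the Wronskian $U_nV_{n-1}-U_{n-1}V_n$ does not depend on $n$. Letting $n\to\infty$ in (2.1) and using $F(0,b)=(b;q)_\infty$, we find that the numerator is
$$
(z^{-1}-z)(qz^{-2};q)_\infty(qz^2;q)_\infty=z^{-1}(qz^{-2};q)_\infty(z^2;q)_\infty. \qquad\square
$$

## References

1. B. Beckermann, M. Derevyagin and A. Zhedanov, *The linear pencil approach to rational interpolation*, J. Approx. Theory **162** (2010), 1322–1346; arXiv:0908.3381.
2. D. Dickinson, *On Lommel and Bessel polynomials*, Proc. Amer. Math. Soc. **5** (1954), 946–956.
3. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, Cambridge University Press, 1990.
4. E. Hendriksen and H. van Rossum, *Orthogonal Laurent polynomials*, Indag. Math. **48** (1986), 17–36.
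5. M.E.H. Ismail and D.R. Masson, *Generalized orthogonality and continued fractions*, J. Approx. Theory **83** (1995), 1–40.
6. S. Kamioka, *Laurent biorthogonal polynomials, $q$-Narayana polynomials and domino tilings of the Aztec diamonds*, J. Combin. Theory Ser. A **123** (2014), 14–29; arXiv:1309.0268.
7. J.S. Kim and D. Stanton, *Three families of $q$-Lommel polynomials*, Sém. Lothar. Combin. **87B** (2023), Art. 8; arXiv:2105.10096.
8. H.T. Koelink and R.F. Swarttouw, *On the zeros of the Hahn-Exton $q$-Bessel function and associated $q$-Lommel polynomials*, J. Math. Anal. Appl. **186** (1994), 690–710; arXiv:math/9703215.
9. H.T. Koelink and W. Van Assche, *Orthogonal polynomials and Laurent polynomials related to the Hahn-Exton $q$-Bessel function*, Constr. Approx. **11** (1995), 477–512; arXiv:math/9502227.
10. T.H. Koornwinder and R.F. Swarttouw, *On $q$-analogues of the Fourier and Hankel transforms*, Trans. Amer. Math. Soc. **333** (1992), 445–461.
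11. F. Štampach and P. Šťovíček, *The Nevanlinna parametrization for $q$-Lommel polynomials in the indeterminate case*, J. Approx. Theory **201** (2016), 48–72; arXiv:1407.0217.
12. G.N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
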